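\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\SU{\operatorname{SU}}
\def\SO{\operatorname{SO}}
\def\GL{\operatorname{GL}}
\def\Spin{\operatorname{Spin}}
\def\Hol{\operatorname{Hol}}
\def\Lie{\operatorname{Lie}}
\def\Rm{\operatorname{Rm}}
\def\eps{\varepsilon}

\title{A short construction of complete $\Spin(7)$-metrics on $T^2$-bundles over AC Calabi Yau 3-folds}
\author{Claude}
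\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cavalleri's theorem that suitable principal $T^2$-bundles over asymptotically conical Calabi Yau 3-folds carry analytic families of complete metrics with holonomy $\Spin(7)$, which are asymptotically $T^2$-fibred conical and collapse with bounded curvature.

Instead of reducing the torsion-free condition to a system for an $\SU(3)$-structure, we write down a family of closed invariant 4-forms and solve a single equation for their self-dual part. The linearization of this equation is the identity. The only global elliptic theory needed on the base is the Fredholm alternative for the Hodge Laplacian.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{Cav}, Cavalleri constructs complete non-compact 8-manifolds with holonomy $\Spin(7)$ whose volume grows like $r^6$. They are total spaces of principal $T^2$-bundles over asymptotically conical (AC) Calabi Yau (CY) 3-folds, and they include the first complete toric $\Spin(7)$-manifolds. In this paper we give a new and much shorter proof of his existence theorem, which reads as follows.

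\begin{theorem}[Cavalleri]\label{thm:main}
Let $(B,g_B,\omega_0,\Omega_0)$ be an AC Calabi Yau 3-fold of rate $\nu<0$, whose asymptotic cone has smooth link $\Sigma$. Let $M\to B$ be a principal $T^2$-bundle. Assume that the two components of $c_1(M)$ are linearly independent in $H^2(B;\R)$ and that
\begin{equation}\label{eq:top}
c_1(M)\smile[\omega_0]=0\in H^4(B;\R^2).
\end{equation}
Then there are $\eps_0>0$ and an analytic curve $\Phi:(0,\eps_0)\to\Omega^4(M)$ of $T^2$-invariant torsion-free $\Spin(7)$-structures whose metrics $g_\eps$ have the following properties.
\begin{enumerate}
\item $\Hol(M,g_\eps)=\Spin(7)$.
\item $(M,g_\eps)$ is complete and asymptotically $T^2$-fibred conical ($AT^2C$) with rate $\max(-1,\nu)$.
\item For a flat metric $g_P$ on the fibres, extended to $M$ by a connection, $g_\eps-g_B-\eps^2g_P\to0$ in $C^{k,\alpha}_{\mathrm{loc}}$ as $\eps\to0$, for all $k$ and $\alpha$. Moreover $(M,g_\eps)$ collapses to $(B,g_B)$ with bounded curvature.
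\end{enumerate}
\end{theorem}

The metric $g_P$ can be prescribed to be any invariant metric on $T^2$. Condition \eqref{eq:top} is used once, in proposition \ref{prop:first}, and the independence of the Chern classes is used only for part 1.

The model for this theorem is the construction of $G_2$-metrics on circle bundles over AC CY 3-folds by Foscolo, Haskins and Nordstr\"om \cite{FHN}, who solve the dimensionally reduced equations by a power series in the length of the fibres. Foscolo \cite{Fos} then built $\Spin(7)$-metrics on circle bundles over AC $G_2$-orbifolds with the implicit function theorem, and Fowdar \cite{Fow} found incomplete $T^2$-invariant examples. To our knowledge, the only earlier proof of theorem \ref{thm:main} is the one in \cite{Cav}. It turns $d\Phi=0$ into a system for an $\SU(3)$-structure, a connection and three functions on $B$. It then adds four auxiliary unknowns, fixes several gauges, and solves the first order equations with Hermitian Yang Mills connections. Finally it inverts the linearization by means of two results of \cite{FHN}: the invertibility of the Dirac operator and a normal form for exact 4-forms. None of these steps appears below.

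The idea of our proof is to exchange the roles of the two conditions on $\Phi$. We make $\Phi$ closed by construction, and we solve for the pointwise condition that it be a $\Spin(7)$-structure. Invariant forms on $M$ can be regarded as forms on $B\times\R^2$, with a differential $d_\eps=d+\eps N$ in which $N$ is algebraic. Let $\Psi_0$ be the product $\Spin(7)$-structure. A nearby 4-form $\Psi$ is a $\Spin(7)$-structure as soon as its self-dual and anti-self-dual parts satisfy
\begin{equation}\label{eq:idea}
\Psi^+=\Psi_0+Q(\Psi^-),
\end{equation}
where $Q$ is a universal function that vanishes to second order. By the Hodge decomposition on $B$, every self-dual form $u$ with suitable decay is the self-dual part of a closed form. Since $H^5(B)=0$, that form can be deformed to a $d_\eps$-closed form $L_\eps u$. Condition \eqref{eq:top} provides a $d_\eps$-closed deformation of $\Psi_0$. We add $L_\eps u$ to it and read \eqref{eq:idea} as an equation for $u$. Its linearization at $\eps=0$ is the identity, so no gauge has to be fixed.

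Several ingredients come from earlier work. Parametrizing $\Spin(7)$-structures by anti-self-dual forms, and using Hodge theory to solve for them, is the basis of Joyce's method on compact manifolds \cite{Joy}. Lehmann \cite{Leh} carried this method over to AC $\Spin(7)$-manifolds, and Goto \cite{Goto} developed a related deformation theory of closed forms in a fixed orbit. The rescaled differential is standard in the study of adiabatic limits \cite{MM}. The explicit 3-form on the cone in lemma \ref{lem:cone} is taken from \cite{FHN} (see also the introduction of \cite{FHN2}). The use of the Chern classes to rule out parallel forms follows \cite{Cav}. What is new here is the parametrization of $d_\eps$-closed forms by $L_\eps$, which makes Joyce's point of view available in the collapsed limit. We also replace the analysis of parallel forms at infinity in \cite{Cav} by a compactness argument.

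\paragraph{Scope} We use no lemma of \cite{Cav}. From \cite{FHN} we quote only the general Fredholm theory summarized in its appendix B. We do not discuss the other results of \cite{Cav}, namely uniqueness in a gauge slice, the extension to orbifolds and the examples.

\paragraph{Organization} Section \ref{sec:prelim} contains the linear algebra, and section \ref{sec:asymptotic} the facts about cones and AC manifolds. In section \ref{sec:torsion} we introduce $d_\eps$. The curve $\Phi$ is constructed in section \ref{sec:existence}, and properties 1, 2 and 3 are proved in section \ref{sec:properties}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\Spin(7)$-structures}

Let $(\omega_0,\Omega_0)$ be the standard $\SU(3)$-structure on $\R^6$, and let $e_a=dx_a$, $a=1,2$, be the standard coframe of $\R^2$. The 4-form
\begin{equation}\label{eq:Cayley}
\Psi_0=e_1\wedge e_2\wedge\omega_0+e_1\wedge\Re\Omega_0-e_2\wedge\Im\Omega_0+\tfrac12\omega_0^2
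\end{equation}
on $\R^6\oplus\R^2$ is self-dual for the Euclidean metric $g_0$, and its stabilizer in $\GL_8(\R)$ is $\Spin(7)\subset\SO(8)$. A \emph{$\Spin(7)$-structure} is a 4-form which is linearly equivalent to $\Psi_0$ at each point. It determines a metric and an orientation. We quote two standard results.

\begin{theorem}\label{thm:standard}
Let $\Phi$ be a $\Spin(7)$-structure on a connected 8-manifold.
\begin{enumerate}
\item \textup{\cite{Fer}} $\Phi$ is torsion-free, i.e.\ parallel, if and only if $d\Phi=0$.
\item \textup{\cite[lemma 2]{Bry}} If $\Phi$ is torsion-free, the manifold is simply connected, and there are no non-zero parallel 1-forms or 2-forms, then the holonomy group is $\Spin(7)$.
\end{enumerate}
\end{theorem}

\subsection{Anti-self-dual deformations}

For a 4-form $\psi$ we write $\psi^\pm=\frac12(\psi\pm\star\psi)\in\Lambda^4_\pm$.

\begin{lemma}\label{lem:graph}
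On a ball about $0$ in $\Lambda^4_-$ there are $\Spin(7)$-equivariant analytic maps $Q$ and $G$, with values in $\Lambda^4_+$ and in symmetric 2-tensors, such that
$$
\Psi_0+\chi+Q(\chi)
$$
is a $\Spin(7)$-structure with metric $g_0+G(\chi)$. They satisfy $Q(\chi)=O(|\chi|^2)$ and $G(0)=0$.
\end{lemma}
\begin{proof}
Let $S$ be a trace-free symmetric matrix, acting on forms as a derivation. In an orthonormal eigenbasis, $S$ multiplies a monomial and its Hodge dual by opposite numbers. So $S$ exchanges $\Lambda^4_+$ and $\Lambda^4_-$, and $S\cdot\Psi_0\in\Lambda^4_-$. The map $S\mapsto S\cdot\Psi_0$ is injective because the stabilizer of $\Psi_0$ lies in $\SO(8)$. It is then bijective, as both spaces have dimension 35. Hence $S\mapsto\big((e^S)^*\Psi_0\big)^-$ has an equivariant analytic local inverse $\chi\mapsto S(\chi)$. Set $Q(\chi)=\big((e^{S(\chi)})^*\Psi_0\big)^+-\Psi_0$ and $G(\chi)=(e^{S(\chi)})^*g_0-g_0$. The linear term of $Q$ is $(S\cdot\Psi_0)^+=0$.
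\end{proof}

\section{Asymptotic geometries}\label{sec:asymptotic}

\subsection{Calabi Yau cones}

Let $(\mathrm C(\Sigma),g_{\mathrm C}=dr^2+r^2g_\Sigma,\omega_{\mathrm C},\Omega_{\mathrm C})$ be a Calabi Yau cone over a compact 5-manifold, with complex structure $J$. Put $\lambda=\frac12\,r\partial_r\lrcorner\,\omega_{\mathrm C}$, so that $d\lambda=\omega_{\mathrm C}$. Our Laplacians are non-negative.

\begin{lemma}\label{lem:cone}
Let $\tau$ be a harmonic 2-form on $\Sigma$, pulled back to the cone. Then
$$
\tau\wedge\Omega_{\mathrm C}=0,\qquad d(\lambda\wedge\tau)=\omega_{\mathrm C}\wedge\tau,\qquad d\star_{\mathrm C}(\lambda\wedge\tau)=0.
$$
\end{lemma}
\begin{proof}
Both $\tau$ and $\star_{\mathrm C}\tau=\pm r\,dr\wedge\star_\Sigma\tau$ are closed. This gives the second identity, and it shows that $\tau$ is harmonic on the cone.

Let $s$ be the component of $\tau$ orthogonal to the parallel subbundle $\mathfrak{su}(3)$ of primitive $(1,1)$-forms. The cone is Ricci-flat, so the curvature term in the Weitzenb\"ock formula on 2-forms is a multiple of the curvature operator, which takes values in $\mathfrak{su}(3)$. Hence $\nabla^*\nabla s=0$. By homogeneity $|s|^2=r^{-4}f$ for a function $f$ on $\Sigma$. Since $r^{-4}$ is harmonic,
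$$
-2|\nabla s|^2=\Delta|s|^2=r^{-6}\Delta_\Sigma f.
$$
Integrating over $\Sigma$ gives $\nabla s=0$, and so $s=0$ because $s$ decays.

Thus $\tau$ is primitive of type $(1,1)$, which gives $\tau\wedge\Omega_{\mathrm C}=0$ and $\star_{\mathrm C}\tau=-\omega_{\mathrm C}\wedge\tau$. From $\partial_r\lrcorner\,\tau=0$ it also follows that $\lambda^\sharp=\frac12Jr\partial_r$ satisfies $\lambda^\sharp\lrcorner\,\tau=0$. Therefore
$$
\star_{\mathrm C}(\lambda\wedge\tau)=\pm\lambda^\sharp\lrcorner\,(\omega_{\mathrm C}\wedge\tau)=\mp\tfrac12\,r\,dr\wedge\tau,
$$
and this form is closed.
\end{proof}

\subsection{Asymptotically conical Calabi Yau 3-folds}

A tensor $u$ on the end of a cone is in $C^\infty_\mu$ if $|\nabla^ju|=O(r^{\mu-j})$ for all $j\ge0$.

\begin{definition}
A complete connected CY 3-fold $(B,g_B,\omega_0,\Omega_0)$ is \emph{AC with rate $\nu<0$} if, outside a relatively compact set, it is identified with $\{r\ge R\}\subset\mathrm C(\Sigma)$ in such a way that $g_B-g_{\mathrm C}$, $\omega_0-\omega_{\mathrm C}$ and $\Omega_0-\Omega_{\mathrm C}$ are in $C^\infty_\nu$.
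\end{definition}

As in \cite{Cav}, the link $\Sigma$ is connected; this is forced by the Cheeger--Gromoll splitting theorem. We extend $r$ to a smooth function $r\ge1$ on $B$. We also fix a cut-off function $\zeta$ that is supported in $\{r>R\}$ and equals 1 for large $r$. For a fixed $\alpha\in(0,1)$ we use the usual weighted H\"older norms
$$
\norm{u}_{C^{k,\alpha}_\mu}=\sum_{j\le k}\sup r^{j-\mu}|\nabla^ju|+\big[r^{k+\alpha-\mu}\nabla^ku\big]_\alpha .
$$
Multiplication $C^{k,\alpha}_\mu\times C^{k,\alpha}_{\mu'}\to C^{k,\alpha}_{\mu+\mu'}$ is continuous.

\begin{lemma}\label{lem:topology}
$\pi_1(B)$ is finite and $H^5(B;\R)=0$.
\end{lemma}
\begin{proof}
A complete manifold with non-negative Ricci curvature and Euclidean volume growth has finite fundamental group \cite{And,Li}. So a closed 1-form with compact support is $df$ for some function $f$. This function is constant far out on the connected end, and we may take the constant to be zero. Hence $H^1_c(B;\R)=0$, and Poincar\'e duality gives $H^5(B;\R)=0$.
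\end{proof}

\begin{lemma}\label{lem:Poincare}
If $\mu>-p$, every exact $p$-form $\sigma\in C^\infty_\mu$ on $B$ has a primitive in $C^\infty_{\mu+1}$.
\end{lemma}
\begin{proof}
Write $\sigma=d\beta_0$. On the end, regard $\partial_r\lrcorner\,\sigma$ as a family of forms on $\Sigma$ and set
$$
\beta_1=\beta_0|_{\{R\}\times\Sigma}+\int_R^r(\partial_r\lrcorner\,\sigma)_s\,ds.
$$
The homotopy formula gives $d\beta_1=\sigma$. Measured with $g_\Sigma$, the integrand and its derivatives along $\Sigma$ and $s\partial_s$ are $O(s^{\mu+p-1})$. So $\beta_1$ and its derivatives are $O(r^{\mu+p})$ for $g_\Sigma$, which means that $\beta_1\in C^\infty_{\mu+1}$. The form $\beta_0-\beta_1$ is closed on the end and restricts to zero on $\{R\}\times\Sigma$, so it equals $d\gamma$ for some $\gamma$. Then $\beta_0-d(\zeta\gamma)$ is a primitive of $\sigma$ that equals $\beta_1$ for large $r$.
\end{proof}

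The next result holds on any AC 6-manifold. It is the Lockhart--McOwen theory \cite{LM}, in the H\"older version of \cite{Mar} and \cite[appendix B]{FHN}.

\begin{theorem}\label{thm:Fredholm}
For $\delta$ outside a discrete subset of $\R$, the Hodge Laplacian $\Delta:C^{k+2,\alpha}_{\delta+2}\to C^{k,\alpha}_\delta$ on $p$-forms is Fredholm. The space $\mathcal H^p$ of harmonic $p$-forms in $C^\infty_{-6-\delta}$ is finite-dimensional, and its elements decay at some rate strictly below $-6-\delta$. The image of $\Delta$ is the annihilator of $\mathcal H^p$ for the $L^2$ pairing.
\end{theorem}

For the rest of the paper we fix one such $\delta$, valid for $p=3$ and $p=4$, with
\begin{equation}\label{eq:delta}
\max(-2,\nu-1)<\delta<-1.
\end{equation}

\begin{lemma}\label{lem:Hodge}
Let $p\in\{3,4\}$. The forms in $\mathcal H^p$ are closed and lie in $C^\infty_{-4}$. Every $p$-form $w\in C^{2,\alpha}_\delta$ can be written as
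$$
w=d\beta+d^*\gamma+h,
$$
where $\beta,\gamma\in C^{3,\alpha}_{\delta+1}$ and $h\in\mathcal H^p$ depend linearly and continuously on $w$.
\end{lemma}
\begin{proof}
We have $-6-\delta<-4$. So for $h\in\mathcal H^p$ we can integrate $\langle\Delta h,h\rangle=0$ by parts, with a boundary term $O(r^{-4})$, and we get $dh=0$. Moreover $\mathcal H^p\subset C^{2,\alpha}_\delta\cap L^2$, so $\mathcal H^p$ is a complement of its annihilator. By theorem \ref{thm:Fredholm}, $w=\Delta v+h$ with $v\in C^{4,\alpha}_{\delta+2}$ and $h\in\mathcal H^p$ bounded linear functions of $w$. Take $\beta=d^*v$ and $\gamma=dv$.
\end{proof}

\subsection{Asymptotically $T^2$-fibred conical manifolds}

\begin{definition}
A metric $g$ on $M$ is \emph{$AT^2C$ with rate $\mu<0$} if the following holds outside a compact set. The manifold $M$ is the pullback to the end of a cone of a principal $T^2$-bundle with connection $(\theta_1,\theta_2)$ on the link. For some $\eps>0$, the model metric $g_\infty=g_{\mathrm C}+\eps^2(\theta_1^2+\theta_2^2)$ satisfies $|\nabla^j(g-g_\infty)|=O(r^{\mu-j})$ for all $j$, where the norm and the Levi-Civita connection are those of $g_\infty$.
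\end{definition}

This implies the condition of the same name in \cite{Cav}, which allows more general models and asks for less decay of the vertical derivatives.

\section{The torsion-free condition on $T^2$-bundles}\label{sec:torsion}

Fix an inner product on $\Lie(T^2)$ and an orthonormal basis, with fundamental vector fields $X_1,X_2$. A connection on $M$ is then a pair $(\theta_1,\theta_2)$ of invariant 1-forms with $\theta_a(X_b)=\delta_{ab}$. Its curvatures $F_a=d\theta_a$ are closed 2-forms on $B$. The hypotheses of theorem \ref{thm:main} say that $[F_1],[F_2]$ are linearly independent and that $F_1\wedge\omega_0$ and $F_2\wedge\omega_0$ are exact.

Start from any connection. On the end we have $F_a=\tau_a+d\gamma_a$, with $\tau_a$ a harmonic form on $\Sigma$. Replacing $\theta_a$ by $\theta_a-\zeta\gamma_a$ we obtain
\begin{equation}\label{eq:curvature}
F_a=\tau_a\quad\text{for large }r,\qquad\text{and hence}\qquad F_a\in C^\infty_{-2}.
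\end{equation}
We fix this connection and put $g_P=\theta_1^2+\theta_2^2$. For large $r$ we have $\partial_r\lrcorner\,F_a=0$, so the horizontal lift of $\partial_r$ preserves the connection. Its flow identifies the end of $(M,\theta_1,\theta_2)$ with the pullback of a bundle with connection on $\Sigma$.

\subsection{The rescaled differential}

We work with translation-invariant tensors on $B\times\R^2$, that is, with tensors of the bundle $E=TB\oplus\R^2$ over $B$. From now on $\nabla$, $\star$, $d^*$, $\Delta$ and the weighted norms refer to the product metric $g_0=g_B+e_1^2+e_2^2$. Formula \eqref{eq:Cayley} defines a parallel $\Spin(7)$-structure $\Psi_0$. By equivariance, the maps $Q$ and $G$ define bundle maps which commute with parallel transport.

For $\eps>0$, the substitution
$$
j_\eps:\ e_a\mapsto\eps\theta_a
$$
identifies these tensors with the $T^2$-invariant tensors on $M$. It is a linear isomorphism at each point, so it preserves the property of being a $\Spin(7)$-structure. Since $d(\eps\theta_a)=\eps F_a$, the Leibniz rule gives
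\begin{equation}\label{eq:deps}
d\circ j_\eps=j_\eps\circ d_\eps,\qquad d_\eps=d+\eps N,\qquad N=\sum_aF_a\wedge(\partial_{x_a}\lrcorner\,\cdot\,).
\end{equation}
Comparing powers of $\eps$ in $d_\eps^2=0$ shows that $dN+Nd=0$ and $N^2=0$. The operator $d_\eps$ makes sense for all $\eps\in\C$. In view of theorem \ref{thm:standard} and lemma \ref{lem:graph}, we have to find a 4-form $\Psi$ near $\Psi_0$ such that
\begin{equation}\label{eq:goal}
d_\eps\Psi=0,\qquad\Psi^+=\Psi_0+Q(\Psi^-).
\end{equation}

\subsection{Extending closed forms}

Call a form \emph{basic} if it is a form on $B$, and \emph{reduced} if it has no $e_1\wedge e_2$ component. The operator $N$ sends reduced forms to basic forms, and basic forms to zero.

\begin{lemma}\label{lem:extend}
Let $\xi\in C^\infty_{-1}$ be a reduced 4-form with $Nd\xi=0$. Then there is a basic 4-form $\xi'\in C^\infty_{-2}$ such that $d_\eps(\xi+\eps\xi')=d\xi$ for all $\eps$.
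\end{lemma}
\begin{proof}
The 5-form $N\xi$ is basic and lies in $C^\infty_{-3}$. It is closed because $dN\xi=-Nd\xi=0$. By lemmas \ref{lem:topology} and \ref{lem:Poincare} it equals $-d\xi'$ for a basic $\xi'\in C^\infty_{-2}$. Since $N\xi'=0$, the identity follows.
\end{proof}

\section{Closed $\Spin(7)$ forms on $T^2$-bundles over AC CY 3-folds}\label{sec:existence}

In this section we solve \eqref{eq:goal}. We first produce a large family of solutions of the first equation, and then we pick out one that satisfies the second.

\subsection{The first order term}

The first order term decays like $r^{-1}$. The point of the next proposition is that its self-dual part decays faster.

\begin{proposition}\label{prop:first}
There is a reduced 4-form $\Psi_1\in C^\infty_{-1}$ with $d\Psi_1=-N\Psi_0$ and $\Psi_1^+\in C^\infty_\delta$.
\end{proposition}
\begin{proof}
From \eqref{eq:Cayley} we compute
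$$
N\Psi_0=(e_2\wedge F_1-e_1\wedge F_2)\wedge\omega_0+F_1\wedge\Re\Omega_0-F_2\wedge\Im\Omega_0.
$$
Define
$$
\xi=\zeta\,(e_2\wedge\lambda\wedge\tau_1-e_1\wedge\lambda\wedge\tau_2)\in C^\infty_{-1},\qquad\sigma=N\Psi_0+d(\xi-\star\xi).
$$
The Hodge star exchanges $e_1\wedge\Lambda^3T^*B$ and $e_2\wedge\Lambda^3T^*B$, acting on the second factor as $\pm\star_B$. In particular $\star\xi$ is reduced. Write $\star_{\mathrm C}$ also for the Hodge star of $\mathrm C(\Sigma)\times\R^2$. For large $r$, \eqref{eq:curvature} and lemma \ref{lem:cone} give
$$
\sigma=(e_2\wedge\tau_1-e_1\wedge\tau_2)\wedge(\omega_0-\omega_{\mathrm C})+\tau_1\wedge\Re(\Omega_0-\Omega_{\mathrm C})-\tau_2\wedge\Im(\Omega_0-\Omega_{\mathrm C})-d(\star-\star_{\mathrm C})\xi .
$$
Hence $\sigma\in C^\infty_{\nu-2}\subset C^\infty_{\delta-1}$.

Now write $\sigma=e_1\wedge\sigma_1+e_2\wedge\sigma_2+\sigma_0$ with basic coefficients. The 4-forms $\sigma_1$ and $\sigma_2$ are exact by \eqref{eq:top}. The 5-form $\sigma_0$ is closed, hence exact by lemma \ref{lem:topology}. As $\delta-1>-4$, lemma \ref{lem:Poincare} applies to all three, and so $\sigma=d\psi$ with $\psi\in C^\infty_\delta$ reduced. Take $\Psi_1=\xi-\star\xi-\psi$, whose self-dual part is $-\psi^+$.
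\end{proof}

Since $Nd\Psi_1=-N^2\Psi_0=0$, lemma \ref{lem:extend} gives $\Psi_2=\Psi_1'\in C^\infty_{-2}$ such that
\begin{equation}\label{eq:background}
d_\eps(\Psi_0+\eps\Psi_1+\eps^2\Psi_2)=\eps N\Psi_0+\eps\,d\Psi_1=0.
\end{equation}

\subsection{Closed forms with prescribed self-dual part}

\begin{proposition}\label{prop:L}
There are bounded linear maps $L_\eps:C^{2,\alpha}_\delta(\Lambda^4_+)\to C^{2,\alpha}_\delta(\Lambda^4)$, depending affinely on $\eps$, such that for all $u$
$$
d_\eps L_\eps u=0,\qquad(L_0u)^+=u.
$$
\end{proposition}
\begin{proof}
The Hodge star exchanges $e_1\wedge\Lambda^3T^*B$ with $e_2\wedge\Lambda^3T^*B$, and $\Lambda^4T^*B$ with $e_1\wedge e_2\wedge\Lambda^2T^*B$. So $u=w^+$ for a unique form $w=e_1\wedge w_3+w_4$ with $w_3,w_4$ basic. We apply lemma \ref{lem:Hodge} to $w_3$ and $w_4$. Since $d$ and $d^*$ anticommute with $e_1\wedge\cdot$, this gives
$$
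w=d\beta+d^*\gamma+h,\qquad\beta,\gamma\in C^{3,\alpha}_{\delta+1},\qquad h\in e_1\wedge\mathcal H^3\oplus\mathcal H^4 .
$$
A 4-form has the same self-dual part as its Hodge dual, and $\star d^*\gamma=-d\star\gamma$. Therefore
$$
u=\big(d(\beta-\star\gamma)+h\big)^+.
$$
The form $h$ is closed and reduced, and it ranges over a finite-dimensional subspace of $C^\infty_{-4}$. Applying lemma \ref{lem:extend} to a basis of this subspace, we get a linear map $h\mapsto h'\in C^\infty_{-2}$ with $d_\eps(h+\eps h')=0$. Set
$$
L_\eps u=d_\eps(\beta-\star\gamma)+h+\eps h'.
$$
This is bounded by lemma \ref{lem:Hodge} and \eqref{eq:curvature}.
\end{proof}

\subsection{The implicit function theorem}

\begin{theorem}\label{thm:existence}
There are $\eps_0>0$ and a power series $\Psi(\eps)=\Psi_0+\sum_{n\ge1}\eps^n\Psi^{(n)}$ with the following properties. For every $k$ there is $C_k$ such that
\begin{equation}\label{eq:Cauchy}
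\big\lVert\Psi^{(n)}\big\rVert_{C^{k,\alpha}_{-1}}\le C_k(2\eps_0)^{-n}\qquad\text{for all }n\ge1,
\end{equation}
and $\Psi(\eps)$ is a real solution of \eqref{eq:goal} for $0<\eps<\eps_0$.
\end{theorem}
\begin{proof}
We complexify all bundles and allow $\eps\in\C$. For $u\in C^{2,\alpha}_\delta(\Lambda^4_+)$ put
$$
\Psi(\eps,u)=\Psi_0+\eps\Psi_1+\eps^2\Psi_2+L_\eps u,\qquad\mathcal P(\eps,u)=\Psi(\eps,u)^+-\Psi_0-Q\big(\Psi(\eps,u)^-\big).
$$
By \eqref{eq:background} and proposition \ref{prop:L}, $\Psi(\eps,u)$ is always $d_\eps$-closed. It remains to solve $\mathcal P=0$.

The map $(\eps,u)\mapsto\Psi(\eps,u)^+-\Psi_0$ is a continuous polynomial with values in $C^{2,\alpha}_\delta$, because $\Psi_1^+\in C^\infty_\delta$. The map $(\eps,u)\mapsto\Psi(\eps,u)^-$ is a continuous polynomial with values in $C^{2,\alpha}_{-1}$. The Taylor series of $Q$ has parallel coefficients and starts in degree 2. So $Q$ is holomorphic near $0$ as a map $C^{2,\alpha}_{-1}\to C^{2,\alpha}_{-2}\subset C^{2,\alpha}_\delta$, with zero derivative at $0$. Thus $\mathcal P$ is holomorphic near the origin, with values in $C^{2,\alpha}_\delta(\Lambda^4_+)$, and
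$$
\mathcal P(0,0)=0,\qquad D_u\mathcal P_{(0,0)}\,v=(L_0v)^+=v.
$$
The implicit function theorem gives a holomorphic solution $u(\eps)$ with $u(0)=0$, defined near a disc $|\eps|\le2\eps_0$. By its uniqueness statement, $u(\eps)$ is real for real $\eps$. Set $\Psi(\eps)=\Psi(\eps,u(\eps))$.

We now prove \eqref{eq:Cauchy}. Let $\chi=\Psi(\eps)^-$, so that $\Psi(\eps)=\Psi_0+\chi+Q(\chi)$. On 4-forms $\star d^*d=dd^*\star$, and so $2(d^*d\chi)^-=\Delta\chi$. Applying $2(d^*\,\cdot\,)^-$ to $d_\eps\Psi(\eps)=0$ we obtain
\begin{equation}\label{eq:elliptic}
\Delta\chi+DQ_\chi\diamond\nabla^2\chi=D^2Q_\chi\diamond\nabla\chi\diamond\nabla\chi-2\eps\big(d^*N\Psi(\eps)\big)^-,
\end{equation}
where $\diamond$ stands for contractions with parallel coefficients. We have $DQ_\chi=O(|\chi|)$. So, after shrinking $\eps_0$ once, the left-hand side is a uniformly elliptic linear operator applied to $\chi$.

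Suppose that $\chi$ is bounded in $C^{k,\alpha}_{-1}$ uniformly on the disc, as it is for $k=2$. Then $DQ_\chi$ is bounded in $C^{k,\alpha}_0$, and the right-hand side of \eqref{eq:elliptic} is bounded in $C^{k-1,\alpha}_{-3}$. We apply interior Schauder theory for elliptic systems \cite{DN} on balls of radius a small multiple of $r$, rescaled to unit size. It shows that $\chi$ is uniformly bounded in $C^{k+1,\alpha}_{-1}$. By induction, $\Psi(\eps)-\Psi_0$ is bounded on the disc in every $C^{k,\alpha}_{-1}$.

Finally, $\Psi^{(n)}$ is the Cauchy integral of $\eps^{-n-1}(\Psi(\eps)-\Psi_0)$ over $|\eps|=2\eps_0$. Its Riemann sums satisfy the bound \eqref{eq:Cauchy} and converge uniformly on $B$. By Arzel\`a--Ascoli their limit satisfies the same bound.
\end{proof}

For $0<\eps<\eps_0$ we define
$$
\Phi_\eps=j_\eps\Psi(\eps).
$$
This is a smooth $T^2$-invariant closed $\Spin(7)$-structure on $M$, hence a torsion-free one. The map $j_\eps$ is polynomial in $\eps$, so $\Phi_\eps$ is a power series that converges in every $C^k_{\mathrm{loc}}$ on the whole interval $(0,\eps_0)$. This is the analytic curve of theorem \ref{thm:main}.

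\section{Properties of the $\Spin(7)$ manifolds}\label{sec:properties}

By lemma \ref{lem:graph} and \eqref{eq:Cauchy}, the metric of $\Phi_\eps$ is
\begin{equation}\label{eq:metric}
g_\eps=j_\eps(g_0+G_\eps)=g_B+\eps^2g_P+j_\eps G_\eps,\qquad\norm{G_\eps}_{C^{k,\alpha}_{-1}}\le C_k\eps,
\end{equation}
where $G_\eps=G(\Psi(\eps)^-)$. Under $j_\eps$, the Lie bracket of invariant vector fields on $M$ becomes $[U,V]-\eps\sum_aF_a(U,V)\partial_{x_a}$. By the Koszul formula, the Levi-Civita connection of $g_\eps$ therefore acts on invariant tensors as
\begin{equation}\label{eq:LC}
\nabla+A_\eps,\qquad\norm{A_\eps}_{C^{k,\alpha}_{-2}}\le C_k\eps .
\end{equation}
Indeed, $A_\eps$ is linear in $\nabla G_\eps$ and $\eps F_a$, with coefficients that are smooth functions of $G_\eps$.

\subsection{Asymptotic behaviour and collapse}

\begin{proposition}
Parts 2 and 3 of theorem \ref{thm:main} hold.
\end{proposition}
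\begin{proof}
By \eqref{eq:metric}, $g_\eps$ is $(1+C\eps)$-bi-Lipschitz to $g_B+\eps^2g_P$. The latter is a Riemannian submersion over $B$ with compact fibres of diameter $O(\eps)$. So $g_\eps$ is complete, and it converges to $(B,g_B)$ in the pointed Gromov--Hausdorff sense. The coefficients of $j_\eps G_\eps$ with respect to $\theta_1,\theta_2$ are those of $G_\eps$ multiplied by $1$, $\eps$ or $\eps^2$, so they tend to zero with all derivatives. By \eqref{eq:LC} and the formula for the bracket, the curvature of $g_\eps$ corresponds to
$$
\Rm(g_0)+\nabla A_\eps+A_\eps\diamond A_\eps+\eps F\diamond A_\eps ,
$$
with $\nabla A_\eps$ skew-symmetrized. Its norm is at most $Cr^{-2}$, with $C$ independent of $\eps$. This proves part 3.

For part 2, take the model $g_\infty=g_{\mathrm C}+\eps^2g_P$. The connection is pulled back from $\Sigma$ for large $r$, as we saw after \eqref{eq:curvature}. The difference $g_\eps-g_\infty$ corresponds to $G_\eps+(g_B-g_{\mathrm C})\in C^\infty_{\max(-1,\nu)}$. As in \eqref{eq:LC}, the Levi-Civita connection of $g_\infty$ differs from that of $\mathrm C(\Sigma)\times\R^2$ by a tensor in $C^\infty_{-2}$. So the same decay holds for the derivatives taken with $g_\infty$.
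\end{proof}

\subsection{Full holonomy}

Let $\tilde B$ and $\tilde M$ be the universal covers. Then $\tilde M\to\tilde B$ is a principal bundle whose structure group is a connected cover of $T^2$. We pull back all our data to it, so that \eqref{eq:deps} and \eqref{eq:LC} still hold. The cover $\tilde B\to B$ is finite by lemma \ref{lem:topology}. Hence $r$ is still proper on $\tilde B$, and $[F_1],[F_2]$ are still linearly independent.

\begin{lemma}\label{lem:parallel}
Every $g_\eps$-parallel form on $\tilde M$ is invariant. Under $j_\eps$, parallel 1-forms are basic and parallel 2-forms are reduced.
\end{lemma}
\begin{proof}
Let $\beta$ be parallel. Since $X_a$ is a Killing field, $\mathcal L_{X_a}\beta$ is parallel too. It is obtained by letting the covariant derivative of $X_a$ act algebraically on $\beta$ (compare \cite{Kos}). The field $X_a$ corresponds to $\eps\partial_{x_a}$, so by \eqref{eq:LC} its covariant derivative is $O(r^{-2})$. A parallel form that decays is zero, and so $\mathcal L_{X_a}\beta=0$.

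Next, let $f_1e_1+f_2e_2+\gamma$, with $\gamma$ basic, be any $d_\eps$-closed 1-form. Then $f_1,f_2$ are constant and $\eps(f_1F_1+f_2F_2)=-d\gamma$. The independence of $[F_1],[F_2]$ forces $f_1=f_2=0$. So every closed invariant 1-form is basic. This applies to parallel 1-forms. By Cartan's formula it also applies to $X_1\lrcorner\,\beta$ when $\beta$ is a parallel 2-form, and it gives $\beta(X_1,X_2)=0$.
\end{proof}

\begin{theorem}
For all sufficiently small $\eps>0$, $\Hol(M,g_\eps)=\Spin(7)$.
\end{theorem}
\begin{proof}
First, $\Hol(\tilde B)=\SU(3)$. Otherwise, by the theorems of de Rham and Berger, the Ricci-flat K\"ahler 3-fold $\tilde B$ splits off a flat factor $\C$. Its curvature is then invariant under translations and decays at infinity, so $\tilde B=\C^3$. This contradicts $[F_1]\ne0$. It follows that the $\nabla$-parallel 1-forms over $\tilde B$ are spanned by $e_1$ and $e_2$, and the $\nabla$-parallel 2-forms by $\omega_0$ and $e_1\wedge e_2$.

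Since $\Hol(\tilde M,g_\eps)\subset\Hol(M,g_\eps)\subset\Spin(7)$, it is enough to treat $\tilde M$. Suppose that its holonomy is a proper subgroup along a sequence $\eps_i\to0$. By theorem \ref{thm:standard}, after passing to a subsequence, there are $g_{\eps_i}$-parallel forms of unit length and of a fixed degree $p\in\{1,2\}$. By lemma \ref{lem:parallel} they correspond to sections $\beta_i$ of $\Lambda^pE^*$ over $\tilde B$. By \eqref{eq:metric} and \eqref{eq:LC}, $|\beta_i|\to1$ and $|\nabla\beta_i|\le C\eps_i$. So a subsequence converges locally uniformly to a non-zero $\nabla$-parallel form $\beta$.

If $p=1$, then $\beta$ is basic by lemma \ref{lem:parallel}, which is impossible. If $p=2$, then $\beta$ is reduced, and so $\beta=c\,\omega_0$ with $c\ne0$. Let $\star_i$ be the Hodge star of $g_0+G_{\eps_i}$. The 2-forms $\star_i(\Psi(\eps_i)\wedge\beta_i)$ also correspond to parallel forms, so they are reduced. But they converge to
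$$
c\star(\Psi_0\wedge\omega_0)=c\star\big(e_1\wedge e_2\wedge\omega_0^2+\tfrac12\omega_0^3\big)=c\,(2\omega_0+3e_1\wedge e_2),
$$
which is not reduced. This is a contradiction.
\end{proof}

After decreasing $\eps_0$, this proves part 1 and completes the proof of theorem \ref{thm:main}.

\end{document}
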